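\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym,cite}

\newcommand{\qed}{\hfill $\Box $}
\newcommand{\pf}{\noindent {\bf Proof.} }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Almost perfect and perfect matchings in $k$-partite $k$-graphs of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lu, Wang and Yu and, independently, Han, Zang and Zhao proved that minimum co-degree $n/k$ forces a matching of size $n-1$ in a $k$-partite $k$-graph with $n$ vertices in each class, provided that $n$ is large in terms of $k$. Bowtell and Mycroft later handled arbitrary lower bounds $a_1,\ldots,a_k$ on the co-degrees into the $k$ classes, again for large $n$. In this paper, we remove the assumption that $n$ is large, and we decide exactly which bounds force a perfect matching. This determines the smallest possible matching number for all $k$, $n$ and $a_1,\ldots,a_k$.
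\end{abstract}

\section{Introduction}

For a positive integer $k$, write $[k]:=\{1,\ldots,k\}$. A {\it $k$-graph} $H$ is a finite set $V(H)$ of vertices together with a family $E(H)$ of $k$-subsets of $V(H)$, called edges. A {\it matching} is a family $M$ of disjoint edges; it is {\it perfect} if its union $V(M)$ equals $V(H)$. The largest size of a matching in $H$ is denoted by $\nu(H)$. For $U\subseteq V(H)$, we obtain $H-U$ by deleting $U$ and all edges meeting $U$. We abbreviate $S\cup\{v\}$ and $S-\{v\}$ to $S+v$ and $S-v$.

We call $H$ {\it $k$-partite} if $V(H)$ is divided into {\it partition classes} $V_1,\ldots,V_k$, each of which meets every edge exactly once. A set of vertices is {\it legal} if no two of its elements lie in the same class. For a legal $k$-set $z$ and $i\in[k]$, let $z_i$ be the vertex of $z$ in $V_i$, and let
\[
N_H^i(z):=\{v\in V_i: z-z_i+v\in E(H)\}.
\]
The {\it minimum co-degree into $V_i$}, denoted by $\delta^{(i)}(H)$, is the least value of $|N_H^i(z)|$ over all legal $k$-sets $z$. The {\it minimum co-degree} of $H$ is $\delta_{k-1}(H):=\min_i\delta^{(i)}(H)$.

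Co-degree conditions for perfect and almost perfect matchings in large general $k$-graphs were settled by R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS09} and by Han \cite{Han15}. We consider the partite problem. In the following discussion, $k\ge3$, each class of $H$ has size $n$, and $\delta^{(i)}(H)\ge a_i$ for $i\in[k]$, where $a_1\ge\cdots\ge a_k$ and $s:=a_1+\cdots+a_k$.

An exchange argument of K\"uhn and Osthus \cite{KO06} gives $\nu(H)\ge\min\{n-k+2,s\}$; see \cite{HZZ20}. R\"odl and Ruci\'nski \cite{RR10} asked whether $\delta_{k-1}(H)\ge n/k$ forces $\nu(H)\ge n-1$. For $n$ large in terms of $k$, this was confirmed by Lu, Wang and Yu \cite{LWY18} and by Han, Zang and Zhao \cite{HZZ20}. The latter authors proved that $\nu(H)\ge\min\{n-1,s\}$ when $a_2>\varepsilon n$ and $n$ is large in terms of $k$ and $\varepsilon$. Bowtell and Mycroft \cite{BM25} then obtained this bound for all $a_1,\ldots,a_k$, still for large $n$.

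For perfect matchings, Aharoni, Georgakopoulos and Spr\"ussel \cite{AGS09} showed that it suffices to have $a_1>n/2$ and $a_2\ge n/2$. Bowtell and Mycroft \cite{BM25} showed that, for large $n$, it suffices to have $s\ge n$ and $a_2+\cdots+a_k\le n/(1600k^4)$. It was also asked in \cite{AGS09} whether $\delta_{k-1}(H)\ge n/2$ is enough when $k$ is even or $n\not\equiv2\pmod 4$, and Lu, Wang and Yu \cite{LWY19} proved this for large $n$. In this paper, we solve the problem for all values of the parameters.

\begin{theorem}
\label{main}
Let $k\ge3$, $n\ge1$ and $n\ge a_1\ge\cdots\ge a_k\ge0$ be integers, and let $s=a_1+\cdots+a_k$. Among all $k$-partite $k$-graphs $H$ with classes of size $n$ and with $\delta^{(i)}(H)\ge a_i$ for $i\in[k]$, the minimum of $\nu(H)$ is
\[
\begin{cases}
s & \text{if } s\le n-1,\\
n & \text{if } s\ge n \text{ and } a_1>n/2,\\
n & \text{if } a_1=\cdots=a_k=n/2 \text{ and } kn/2 \text{ is even},\\
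n-1 & \text{in all other cases.}
\end{cases}
\]
\end{theorem}

In particular, $\delta_{k-1}(H)\ge(n-1)/k$ implies $\nu(H)\ge n-1$ for every $n$ and $k$. This answers the question of R\"odl and Ruci\'nski in full. For instance, taking $a_1=\cdots=a_k=1$ and $k=d+1$, we see that every Latin hypercube of order $n$ and dimension $d\ge n-2$ has a partial transversal of size $n-1$. The second case of Theorem~\ref{main} contains the perfect matching theorems of \cite{AGS09} and \cite{BM25}, and appears to be new even for large $n$. The third case answers the above question from \cite{AGS09} for every $n$.

The upper bounds in Theorem~\ref{main} come from two known constructions (see \cite{KO06,AGS09,HZZ20}). In both, we choose $U_i\subseteq V_i$ for $i\in[k]$ and put $U:=\bigcup_iU_i$. If $s\le n-1$, take $|U_i|=a_i$ and let the edges be the legal $k$-sets meeting $U$. Then $\delta^{(i)}(H)\ge a_i$ and $\nu(H)\le|U|=s$. In the last case of the theorem we have $a_1\le n/2$, and we can make $|U|$ odd while keeping $a_i\le|U_i|\le n-a_i$ for all $i$. Indeed, take $|U_i|=\lfloor n/2\rfloor$ for $i<k$. If $a_k<n/2$, then there are two consecutive choices for $|U_k|$, and otherwise $|U|=kn/2$ is odd. Let the edges be the legal $k$-sets meeting $U$ in an even number of vertices. Then $\delta^{(i)}(H)\ge a_i$, and $H$ has no perfect matching.

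Most of the lower bounds hold under a weaker hypothesis of Ore type. Let
\[
\sigma(H):=\min\Big\{\sum_{i=1}^k|N_H^i(z)|: z \text{ is a legal $k$-set and } z\notin E(H)\Big\},
\]
with $\sigma(H):=\infty$ if there is no such $z$. Thus $\sigma(H)\ge\sum_i\delta^{(i)}(H)$. In Section~2, we show that $\nu(H)\ge\min\{n-1,\sigma(H)\}$, see Lemma~\ref{almost}. The proof uses no absorption: we average over all maximum matchings and apply an eigenvalue inequality for intersecting families. In Section~3, we find a perfect matching when $\sigma(H)\ge n$ and $\delta^{(1)}(H)>n/2$, see Lemma~\ref{large}. In Section~4, we treat the case $a_1=\cdots=a_k=n/2$, see Lemma~\ref{half}. These three lemmas and the two constructions prove Theorem~\ref{main}.

\section{Hypergraphs without almost perfect matchings}

In this section, we bound $\sigma(H)$ when a maximum matching misses at least two vertices of each class. We allow classes of different sizes, since this is needed in Section~3. Call a sequence $(t_1,\ldots,t_k)$ of positive integers {\it admissible} if all its terms are at least $2$, or all but one of its terms are at least $3$.

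First, we prove an inequality for $k$-partite $k$-graphs in which any two edges meet. The method is that of the ratio bound of Delsarte and Hoffman; see \cite{ADFS04} for its use in products of complete graphs, and \cite{HZ24} for eigenvalue proofs of degree versions of the Erd\H{o}s--Ko--Rado theorem. A related result for non-partite intersecting families is due to Huang \cite{Hua24}, who showed that, on a large enough ground set, a star maximizes the number of pairs with a given intersection size.

\begin{lemma}
\label{intersecting}
Let $(t_1,\ldots,t_k)$ be admissible, and let $T:=t_1\cdots t_k$. Let $F$ be a $k$-partite $k$-graph with $|V_i|=t_i+1$ for $i\in[k]$ and with no two disjoint edges. Then there are at most $T|E(F)|$ triples $(e,z,i)$ such that $e\in E(F)$, $z$ is a legal $k$-set disjoint from $e$, and $e_i\in N_F^i(z)$.
\end{lemma}

\pf Let $p_i$ be the number of ordered pairs $(e,f)$ of edges with $e\cap f=\{e_i\}$. A triple $(e,z,i)$ gives such a pair, with $f=z-z_i+e_i$. Each pair arises from exactly $t_i$ triples, one for each choice of $z_i\in V_i-e_i$. So we must show that $\sum_it_ip_i\le T|E(F)|$.

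Let $K_i$ be the $V_i\times V_i$ matrix with $0$ on the diagonal and $1/t_i$ elsewhere. Let $A:=K_1\otimes\cdots\otimes K_k$, and let $B_i$ be the same product with $K_i$ replaced by the identity matrix. These symmetric matrices are indexed by the legal $k$-sets. The $(e,f)$-entry of $A$ is $1/T$ if $e\cap f=\emptyset$, the $(e,f)$-entry of $B_i$ is $t_i/T$ if $e\cap f=\{e_i\}$, and all other entries are $0$. Hence, the indicator vector $\phi$ of $E(F)$ satisfies $\phi^{\top}A\phi=0$ and $\phi^{\top}B_i\phi=t_ip_i/T$. Putting
\[
L:=B_1+\cdots+B_k-(k-1)A,
\]
we get $\phi^{\top}L\phi=\sum_it_ip_i/T$. Since $\phi^{\top}\phi=|E(F)|$, it suffices to show that no eigenvalue of $L$ exceeds $1$.

The matrix $K_i$ has eigenvalue $1$ on constant vectors and eigenvalue $-1/t_i$ on vectors with sum zero. The whole space is spanned by products $u_1\otimes\cdots\otimes u_k$ where, for some $D\subseteq[k]$, $u_i$ has sum zero for $i\in D$ and is constant for $i\notin D$. On such a product, $A$ acts as multiplication by $\lambda_D:=\prod_{i\in D}(-1/t_i)$, while $B_i$ acts as $\lambda_D$ if $i\notin D$ and as $-t_i\lambda_D$ if $i\in D$. So $L$ acts as
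\[
\mu_D:=\lambda_D\Big(k-|D|-\sum_{i\in D}t_i-(k-1)\Big)
=(-1)^{|D|+1}\,\frac{|D|-1+\sum_{i\in D}t_i}{\prod_{i\in D}t_i}.
\]

Let $d:=|D|$. If $d\le1$ then $\mu_D=1$, and if $d\ge2$ is even then $\mu_D<0$. If $d\ge3$ is odd, then $\mu_D$ is a non-increasing function of each $t_i$. By admissibility, we therefore have
\[
\mu_D\le\max\Big\{\frac{3d-1}{2^d},\ \frac{4d-3}{3^{d-1}}\Big\}\le1,
\]
because both fractions equal $1$ at $d=3$ and decrease for $d\ge3$. \qed

\medskip

Removing all but one edge of a maximum matching, together with their vertices, leaves a $k$-graph with no two disjoint edges. We now sum Lemma~\ref{intersecting} over all $k$-graphs obtained in this way.

\begin{lemma}
\label{averaging}
Let $H$ be a $k$-partite $k$-graph with $|V_i|=\nu(H)+t_i$ for $i\in[k]$, where $(t_1,\ldots,t_k)$ is admissible. Then there exist a maximum matching $M$ and a legal $k$-set $z$ disjoint from $V(M)$ such that $\sum_{i=1}^k|N_H^i(z)|\le\nu(H)$.
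\end{lemma}

\pf Let $m:=\nu(H)$ and $T:=t_1\cdots t_k$. We may assume $m\ge1$, as otherwise $H$ has no edges. Let $\mathcal M$ be the set of maximum matchings. There are $T|\mathcal M|$ pairs $(M,z)$ with $M\in\mathcal M$ and $z$ a legal $k$-set disjoint from $V(M)$. For each such pair, $N_H^i(z)\subseteq V(M)$ by the maximality of $M$. Hence,
\[
\Sigma:=\sum_{(M,z)}\sum_{i=1}^k|N_H^i(z)|
\]
is the number of quadruples $(M,z,e,i)$ with $e\in M$ and $e_i\in N_H^i(z)$.

We group these quadruples according to $M':=M-e$. For any matching $M'$ of size $m-1$, the $k$-graph $F_{M'}:=H-V(M')$ has classes of sizes $t_i+1$ and has no two disjoint edges. The pairs $(M,e)$ with $M\in\mathcal M$, $e\in M$ and $M-e=M'$ correspond bijectively to the edges $e$ of $F_{M'}$. Thus the quadruples with $M-e=M'$ correspond to the triples counted in Lemma~\ref{intersecting} for $F_{M'}$. It follows that
\[
\Sigma\le T\sum_{M'}|E(F_{M'})|=Tm|\mathcal M|.
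\]
So some pair $(M,z)$ contributes at most $m$ to $\Sigma$. \qed

\begin{lemma}
\label{almost}
If $H$ is a $k$-partite $k$-graph with classes of size $n$, then $\nu(H)\ge\min\{n-1,\sigma(H)\}$.
\end{lemma}

\pf Suppose $\nu(H)\le n-2$. Then Lemma~\ref{averaging} applies with $t_i=n-\nu(H)\ge2$. The set $z$ that it provides is disjoint from a maximum matching, so it is not an edge. Hence, $\sigma(H)\le\nu(H)$. \qed

\medskip

Lemma~\ref{averaging} also has a consequence for rainbow matchings. Bowtell and Mycroft \cite{BM25} obtained the conclusion below when $p,n\ge q+k-1$, and when $p\ge q$, $m$ is small relative to $\sum_ia_i$, and $n$ is large. They suggested that it should hold in a much wider range. We confirm this, although we do not settle the case $p=q$, $n=q+1$.

\begin{corollary}
Let $H_1,\ldots,H_p$ be $k$-partite $k$-graphs with the same classes $V_1,\ldots,V_k$, each of size at least $n$. Suppose that $\delta^{(i)}(H_j)\ge a_i$ for all $i,j$, and that every legal $k$-set is an edge of at least $m$ of the $H_j$. Let $q:=m+a_1+\cdots+a_k$. If $p\ge q$ and $n\ge q+2$, or if $p,n\ge q+1$, then one can choose $q$ disjoint edges from $q$ different $H_j$.
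\end{corollary}

\pf Form a $(k+1)$-partite $(k+1)$-graph $H$ with a new class $\{w_1,\ldots,w_p\}$ and edges $e+w_j$ for $e\in E(H_j)$. Its minimum co-degrees into the $k+1$ classes sum to at least $q$. If $\nu(H)<q$, then the numbers of vertices missed by a maximum matching in these classes form an admissible sequence. Lemma~\ref{averaging} then gives $q\le\nu(H)$, a contradiction. \qed

\section{Hypergraphs with one large co-degree}

In this section, we find a perfect matching when the co-degree into $V_1$ exceeds $n/2$. As in \cite{KO06}, we group the vertices outside $V_1$ into $(k-1)$-sets and match these to $V_1$. As in \cite{BM25}, we first cover a part of $V_1$ and then complete the matching.

Let $H$ be a $k$-partite $k$-graph with classes of size $n$. A {\it row} is a legal $(k-1)$-set disjoint from $V_1$. The {\it neighborhood} of a row $f$ is $N(f):=\{v\in V_1:f+v\in E(H)\}$, and $N(S):=\bigcup_{f\in S}N(f)$ for a set $S$ of rows. An {\it arrangement} is a partition of $V_2\cup\cdots\cup V_k$ into $n$ rows. A {\it swap} changes an arrangement by exchanging the vertices that two of its rows have in one class. Any two arrangements containing a set $Q$ of rows are joined by a sequence of swaps that do not involve $Q$.

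For a set $S$ of disjoint rows, consider the bipartite graph joining each $f\in S$ to the vertices of $N(f)$. We say that $S$ is {\it matchable} if this graph has a matching saturating $S$, and that $S$ {\it covers} $Z\subseteq V_1$ if it has a matching saturating $Z$. So $H$ has a perfect matching if and only if some arrangement is matchable. Besides Hall's theorem, we need the following special case of a theorem of Mendelsohn and Dulmage \cite{MD58}. It holds because augmenting a matching keeps all saturated vertices saturated.

\begin{lemma}
\label{MD}
If $S$ is matchable and covers $Z$, then $S$ can be matched onto a subset of $V_1$ containing $Z$.
\end{lemma}

We now prove the main lemma of this section.

\begin{lemma}
\label{large}
Let $k\ge3$, and let $H$ be a $k$-partite $k$-graph with classes of size $n$. If $\delta^{(1)}(H)>n/2$ and $\sigma(H)\ge n$, then $H$ has a perfect matching.
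\end{lemma}

\pf Suppose not, and let $a:=\delta^{(1)}(H)$. Then $n/2<a<n$, so $a\ge2$. By Lemma~\ref{almost}, $H$ has a matching $M$ of size $n-1$. Let $P$ be the arrangement formed by the rows $e-e_1$ for $e\in M$ and one further row $f_0$.

Let $C$ be a minimal non-matchable subset of $P$. Then $f_0\in C$ and, by Hall's theorem, $|N(C)|=|C|-1$. So $M$ matches $C-f_0$ onto $N(C)$, and the vertex of $V_1$ missed by $M$ lies outside $N(C)$. Also, $M$ matches $P-C$ into $V_1-N(C)$. By the minimality of $C$, it follows that
\begin{equation}
\label{circuit}
P-f \text{ is matchable for every } f\in C.
\end{equation}

Choose a nonempty $S_0\subseteq C$ with $|N(S_0)|\le|S_0|+2$ and, subject to this, with $|N(S_0)|$ minimum. Such a set exists, as $C$ is a candidate. Let
\[
Y:=N(S_0),\qquad B:=V_1-Y,\qquad b:=|B|.
\]
Then $|Y|\ge a$ and
\begin{equation}
\label{b}
1\le b\le n-a\le a-1.
\end{equation}
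Fix $Q\subseteq S_0$ with $|Q|=|Y|-2$. No row of $Q$ has a neighbor in $B$ and, by the choice of $S_0$,
\begin{equation}
\label{surplus}
N(S)=Y\ \text{ or }\ |N(S)|\ge|S|+3\quad\text{for every nonempty } S\subseteq Q.
\end{equation}
Note that $P$ does not cover $B$, since the $n-|C|+1$ vertices of $V_1-N(C)\subseteq B$ are adjacent only to the $n-|C|$ rows of $P-C$. We continue with three claims.

\medskip

\textit{Claim 1. } There exist arrangements $P_1,P_2$, differing by one swap, such that $Q\subseteq P_1$, $|Q-P_2|\le1$, $P_1$ does not cover $B$, and $P_2$ covers $B$.

Let $H':=H-(Y\cup V(Q))$, where $V(Q)$ is the union of the rows in $Q$. The first class of $H'$ is $B$, and the other classes have size $b+2$. The edges of $M$ meeting $B$ lie in $H'$, so $\nu(H')\ge b-1$.

If $\nu(H')=b$, then some arrangement containing $Q$ covers $B$. Join $P$ to it by swaps not involving $Q$. Two consecutive arrangements in this sequence are as required.

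So assume $\nu(H')=b-1$. We apply Lemma~\ref{averaging} to $H'$ with the admissible sequence $(1,3,\ldots,3)$. This gives a matching $M'$ of size $b-1$ in $H'$ and a legal $k$-set $z\subseteq V(H')-V(M')$ with
\[
\sum_{i=1}^k|N_H^i(z)\cap V(H')|\le b-1.
\]
As $z\notin E(H)$, we have $\sum_i|N_H^i(z)|\ge n=b+|Y|$. So more than $|Y|$ vertices of $\bigcup_iN_H^i(z)$ lie in $Y\cup V(Q)$. Hence, there exist $i\ge2$ and $v\in N_H^i(z)\cap V(Q)$.

Let $P_1$ be an arrangement containing $Q$, the row $z-z_1$, and the rows $e-e_1$ for $e\in M'$. It does not cover $B$, because $\nu(H')<b$. Let $P_2$ be obtained from $P_1$ by swapping $v$ and $z_i$. The matching $M'+(z-z_i+v)$ shows that $P_2$ covers $B$. \ensuremath{\blacksquare}

\medskip

The next claim already gives a contradiction unless $a=(n+1)/2$.

\medskip

\textit{Claim 2. } $n=2a-1$ and $|Y|=a\ge3$. Moreover, there exist $x\in B$ and an $a$-set $Y'$ such that $Y\cup Y'=V_1-x$ and at least $a-1$ rows of $P_1-Q$ have neighborhood $Y'$.

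Let $Q_2:=Q\cap P_2$ and $r:=|Y|-|Q_2|$; so $r\in\{2,3\}$. Then $R:=P_2-Q_2$ consists of $b+r$ rows and covers $B$.

Suppose $R$ is matchable. By Lemma~\ref{MD}, it can be matched onto $B\cup W$ for some $r$-set $W\subseteq Y$. By (\ref{surplus}), $|N(S)-W|\ge|S|$ for all $S\subseteq Q_2$. So $Q_2$ can be matched onto $Y-W$, and $P_2$ is matchable, a contradiction.

Hence, there exists $S\subseteq R$ with $|N(S)|<|S|$; in particular, $|S|\ge a+1$. Since $R$ covers $B$, we have $|B-N(S)|\le|R-S|=b+r-|S|$. Thus $|N(S)\cap B|\ge|S|-r$, and so
\[
|N(S)\cap Y|\le r-1.
\]
Therefore, every row of $S$ has at least $a-r+1$ neighbors in $B$.

Let $S_1:=S\cap P_1$. Then $S_1\subseteq P_1-Q$ and $|S_1|\ge|S|-2\ge a-1\ge b$. Since $P_1$ does not cover $B$, there is a nonempty $Z\subseteq B$ such that fewer than $|Z|$ rows of $P_1$ have a neighbor in $Z$. As $|Z|\le b\le|S_1|$, some row of $S_1$ has no neighbor in $Z$. Counting its neighbors in $B$ and using (\ref{b}), we get
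\[
a-2\le a-r+1\le b-|Z|\le a-2.
\]
So $r=3$, $|Z|=1$ and $b=a-1$. By (\ref{b}), $n=2a-1$ and $|Y|=a$; also $|Y|\ge r=3$.

Write $Z=\{x\}$. No row of $P_1$ is adjacent to $x$. So each row of $S_1$ has its neighborhood inside $Y':=(B-x)\cup(N(S)\cap Y)$. Since $|Y'|\le(a-2)+2=a$, each of these neighborhoods equals $Y'$, and $|Y'|=a$. \ensuremath{\blacksquare}

\medskip

By Claim 2, every row of $Q$ has neighborhood $Y$, and $|Y\cap Y'|=2$. Let $X:=Y-Y'$. Then $|X|=|Q|=a-2\ge1$, and $V_1$ is the disjoint union of $X$, $Y'$ and $\{x\}$. Since $2a>n$, every row has a neighbor in $Y'$.

\medskip

\textit{Claim 3. } There is an arrangement $Q\cup Q'\cup\{g,h\}$ in which $Q'$ consists of $a-1$ rows with neighborhood $Y'$, and $N(g)\ne Y'$.

Call an arrangement containing $Q$ {\it uniform} if all its $a+1$ rows outside $Q$ have neighborhood $Y'$. Since $\emptyset\ne Q\subseteq C$, the set $P-Q$ is matchable by (\ref{circuit}); so $P$ is not uniform. Join $P_1$ to $P$ by swaps not involving $Q$, and take the first arrangement in this sequence that is not uniform. It is either $P_1$ or one swap away from a uniform arrangement. In both cases, at least $a-1$ of its rows outside $Q$ have neighborhood $Y'$. \ensuremath{\blacksquare}

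\medskip

Suppose one of $g,h$ is adjacent to $x$. Match it to $x$, match the other to a neighbor $w\in Y'$, match $Q'$ onto $Y'-w$, and match $Q$ onto $X$. This gives a perfect matching, a contradiction.

So neither $g$ nor $h$ is adjacent to $x$. Then $g$ has a neighbor $u\in X$, and $z:=h+x$ is not an edge. Since $|N_H^1(z)|<n\le\sigma(H)$, there exist $i\ge2$ and $v\in N_H^i(z)$. The vertex $v$ lies in a row $f\ne h$ of the arrangement. Swapping $v$ and $z_i$ replaces $h$ and $f$ by rows $h'$ and $f'$, with $x\in N(h')$. Match $h'$ to $x$, and match $f'$ to a neighbor $w\in Y'$. We complete the matching as follows.
\begin{itemize}
\item If $f=g$, match $Q$ onto $X$ and $Q'$ onto $Y'-w$.
\item If $f\in Q$, match $g$ to $u$, $Q-f$ onto $X-u$, and $Q'$ onto $Y'-w$.
\item If $f\in Q'$, choose $y\in(Y\cap Y')-w$. Match $g$ to $u$, $Q$ onto $X-u+y$, and $Q'-f$ onto $Y'-\{w,y\}$.
\end{itemize}
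In each case $H$ has a perfect matching, a contradiction. \qed

\section{Hypergraphs with all co-degrees at least $n/2$}

In this section, we prove the third case of Theorem~\ref{main}. We keep the terminology of Section~3.

\begin{lemma}
\label{half}
Let $k\ge3$ and $a\ge1$ be integers, and let $H$ be a $k$-partite $k$-graph with classes of size $n=2a$ and $\delta_{k-1}(H)\ge a$. If $H$ has no perfect matching, then $ka$ is odd.
\end{lemma}

\pf Since $\sigma(H)\ge ka\ge n$, Lemma~\ref{almost} shows that $H$ has a matching of size $n-1$. We first describe the neighborhoods determined by any such matching.

\medskip

\textit{Claim 1. } Let $M$ be a matching of size $n-1$, let $z:=V(H)-V(M)$, and let $i\in[k]$. Then $V_i$ has a partition into two $a$-sets such that $N_H^i(z)$ is the part not containing $z_i$ and, for every $e\in M$, $N_H^i(e)$ is the part containing $e_i$.

By symmetry, we may assume $i=1$. Let $f_0:=z-z_1$, and let $P$ be the arrangement formed by $f_0$ and the rows $e-e_1$ for $e\in M$. As $P$ is not matchable, there is $S\subseteq P$ with $|N(S)|<|S|$. Then $S-f_0$ is nonempty and $|N(S-f_0)|\le|S-f_0|$. So we may choose a minimal nonempty $K\subseteq P-f_0$ with $|N(K)|\le|K|$.

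Let $Y:=N(K)$, $B:=V_1-Y$ and $G:=P-K-f_0$. Then $M$ matches $K$ onto $Y$ and $G$ onto $B-z_1$, where $z_1\in B$. In particular, $|K|=|Y|\ge a$. By the minimality of $K$ and Hall's theorem, $K-f$ can be matched onto $Y-w$ for all $f\in K$ and $w\in Y$.

The set $V_2-z_2$ has $2a-1$ vertices. At least $a$ of them lie in $N_H^2(z)$, and at least $a$ lie in rows of $K$. So some $f\in K$ contains a vertex $v\in N_H^2(z)$. Swapping $v$ and $z_2$ replaces $f_0$ and $f$ by rows $f_0'$ and $f'$, with $z_1\in N(f_0')$.

If $f'$ had a neighbor $w\in Y$, we could match $f'$ to $w$, $f_0'$ to $z_1$, $K-f$ onto $Y-w$, and $G$ onto $B-z_1$. This would be a perfect matching. Hence $N(f')\subseteq B$, which forces $|Y|=|B|=a$ and $N(f')=B$. Consequently, every row of $K$ has neighborhood $Y$.

If some $g\in G$ had a neighbor $w\in Y$, we could match $g$ to $w$, match $f'$ to the former partner of $g$, and match the other rows as before. So every row of $G$ has neighborhood $B$. Finally, if $f_0$ had a neighbor $w\in B$, we could match $f_0$ to $w$, $G$ onto $B-w$, and $K$ onto $Y$. So $N(f_0)=Y$, and $\{Y,B\}$ is the required partition. \ensuremath{\blacksquare}

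\medskip

Now fix a matching $M$ of size $n-1$, and let $z:=V(H)-V(M)$. For $i\in[k]$, let $\mathcal P_i$ be the partition of $V_i$ given by Claim 1. For $e\in M$, let $I(e):=\{i\in[k]:e_i\in N_H^i(z)\}$. Thus $i\in I(e)$ if and only if $e_i$ and $z_i$ lie in different parts of $\mathcal P_i$.

\medskip

\textit{Claim 2. } $|I(e)|$ is odd for every $e\in M$.

Write $I:=I(e)$. For a legal $k$-set $u\subseteq e\cup z$, let $\bar u:=(e\cup z)-u$. By {\it flipping} a set $J\subseteq[k]$ in $u$, we mean replacing $u_j$ by $\bar u_j$ for all $j\in J$.

Suppose $u$ is an edge. Then $M-e+u$ is a matching of size $n-1$ that misses exactly $\bar u$. Claim 1, applied to this matching, gives the same partitions $\mathcal P_i$. Indeed, if $n=2$ there is only one partition of $V_i$ into two singletons, and if $n\ge4$ the partition is determined by $N_H^i(e')$ for any $e'\in M-e$.

Hence, if $i\notin I$ then $\bar u_i\in N_H^i(u)$, so flipping $\{i\}$ in $u$ gives an edge. If $i\in I$ then $u_i\in N_H^i(\bar u)$, so flipping $[k]-i$ in $u$ gives an edge. Combining these operations, we see that for $i\in I$, flipping $I-i$ in any edge contained in $e\cup z$ gives an edge.

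Suppose $|I|$ is even. Starting from $e$, flip $I-i$ for each $i\in I$ in turn, and then flip $\{i\}$ for each $i\notin I$. Each element of $I$ is flipped $|I|-1$ times, and each other element of $[k]$ is flipped once. So we arrive at $z$. Thus $z$ is an edge and $M+z$ is a perfect matching, a contradiction. \ensuremath{\blacksquare}

\medskip

By Claim 1, $N_H^i(z)$ is an $a$-subset of $V(M)$ for each $i\in[k]$. Therefore, by Claim 2,
\[
ka=\sum_{i=1}^k|N_H^i(z)|=\sum_{e\in M}|I(e)|\equiv|M|=2a-1\pmod 2,
\]
and $ka$ is odd. \qed

\end{document}
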